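# Exponentially accurate confidence intervals for Markov chain and adaptive Markov chain Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct confidence intervals for Markov chain Monte Carlo whose coverage error is exponentially small, and whose endpoints are essentially those one would use if the asymptotic variance $\sigma^2$ were known. For a function with values in $[0,1]$, a sample of size $n$, batches of length $\ell$ and a chain with mixing time $\tau$, the coverage error is at most $(n/\ell)e^{-\ell/\tau}$. If $\ell\geq4\tau\log n$ and a mild variance condition holds, the endpoints lie within $O(\ell\log^6n/n)$ of the Gaussian endpoints based on the true $\sigma$. The constants do not depend on the chain, and the procedure uses neither $\sigma$ nor $\tau$. We prove that this trade-off is optimal up to the logarithmic factor. The intervals remain valid for adaptive chains whose adaptation does not converge. For these we find the exact order of the coverage error caused by adaptation, and we show that delaying the adaptation by one batch removes it.

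## 1. Introduction

Markov chain Monte Carlo (MCMC) approximates an integral $\pi(h)$ by the average $\pi_n(h)$ of $n$ values $h(X_k)$ along a simulated path. If the asymptotic variance $\sigma^2=\sigma^2(h)$ were known, one would report the *oracle interval*
$$
\pi_n(h)\pm q_{1-\alpha/2}\,\sigma/\sqrt n, \tag{1.1}
$$
where $q_u$ is the standard normal quantile of order $u$. In practice $\sigma^2$ is estimated. Kernel estimators are consistent for geometrically ergodic chains [9], and Atchadé [4] extended this to adaptive chains. But the purpose of the estimate is an interval with the right coverage probability. The usual interval inherits the error of the variance estimator and the error of the normal approximation. Both decay like a power of $n$, even when the chain forgets its past exponentially fast.

We show that both errors can be removed from the coverage probability, at almost no cost in length. We cut the sample into $m$ batches of length $\ell$ and pass the batch means through a one-dimensional recursion. For $0\le h\le1$, the resulting interval $I_n$ satisfies
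$$
\bigl|\mathbb P(\pi(h)\in I_n)-(1-\alpha)\bigr|\le m\,a(\ell)/8 \tag{1.2}
$$
for every Markov chain and every $m\ge3$. Here $a(\ell)$ is at most the total variation distance to stationarity after $\ell$ steps. No reversibility, stationarity or nonlattice condition is needed. Theorem 4.1 shows moreover that the endpoints of $I_n$ are within $C\ell\log^6n/n$ of those of (1.1), with a constant that does not depend on the chain.

For a geometrically ergodic chain with $\sigma>0$, the choice $\ell\asymp\log^2n$ therefore gives a coverage error smaller than every power of $n$, and endpoints within $O(\log^8n/n)$ of (1.1). The choice $\ell\asymp\sqrt n/\log^7n$ gives a coverage error $\exp(-n^{1/2-o(1)})$, still with the oracle length. Theorem 4.4 shows that no procedure does substantially better. In particular, $\exp(-c\sqrt n)$ is the best accuracy available to intervals of length $O(n^{-1/2})$, and it is attained.

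For adaptive chains, the kernel estimator converges to a quantity $\Gamma^2(h)$ that may be random, and Section 4.3 of [4] asks how Monte Carlo errors should then be assessed. Our intervals are valid and have length $O_{\mathbb P}(n^{-1/2})$ whether or not any such limit exists. When the adaptation steps have size $k^{-\kappa}$, $1/2<\kappa<1$, the coverage error is $O(n^{1/2-\kappa})$, and this order is optimal. If the kernel for each batch is chosen one batch in advance, the error is again exponentially small, and the adaptation need not diminish.

The earlier rates of coverage error that we know for dependent data are polynomial. Fixed-$b$ kernel intervals have error of order $1/n$, up to a logarithm, for Gaussian series [18, 24]; their use in MCMC is studied in [5]. Expansions in powers of $n^{-1/2}$ for batching methods are obtained in [16] under Cramér-type conditions. Under smoothness conditions, symmetric intervals reach $n^{-5/4}$ with the block bootstrap [11, 14] and $n^{-3/2+\varepsilon}$ with the Markov bootstrap [17]. Nonasymptotic inequalities [19, 21] give intervals that are conservative and wider than (1.1) at first order. The minimax approach to coverage error is due to Hall and Jing [15], for independent data. Our exponential lower bound uses a rare perturbation in the spirit of Bahadur and Savage [6].

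The construction belongs to the method of testing by betting [26]. Voráček and Orabona [25] recompute the bets from the current wealth and the remaining time. They also note that a wealth that ends at zero or at its target gives an exact test. The closest work is that of Martinez-Taboada and Ramdas [20, 23], who derive the bets from the optimal Gaussian test and obtain valid intervals of Gaussian width. The Gaussian betting rule used below is theirs. These papers require the conditional mean of each observation to be constant, which excludes MCMC. We therefore place each bet one batch in advance. Delay is a known device for mixing sequences (see, e.g., [1]). The new points are that the delayed recursion remains monotone, so that it defines an interval, and that it reproduces (1.1) to order $\ell/n$, up to logarithms, with no gaps between the batches.

Section 2 describes the processes, and Section 3 defines the interval. The main results are in Section 4, and two examples are in Section 5. Proofs are in Section 6 and the Appendix.

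We write $\varphi$ and $\Phi$ for the standard normal density and distribution function. We set $\chi(u)=\varphi(q_u)$, with $\chi(0)=\chi(1)=0$. This function is concave, since $\chi'(u)=-q_u$. We write $[x]=(-2)\vee(x\wedge2)$ and $\mu=\pi(h)$. For a function $W\ge1$, we set $|f|_W=\sup|f|/W$, and $\|\lambda\|_W=\sup_{|f|_W\le1}|\lambda(f)|$ for a signed measure $\lambda$.

## 2. Markov chains and adaptive Markov chains

Let $\{X_k,k\ge0\}$ be a Markov chain with kernel $P$, invariant distribution $\pi$, natural filtration $\{\mathcal F_k\}$ and any initial distribution. We measure its convergence by
$$
a(k)=\sup_{i\ge0}\ \sup_{0\le f\le1}\mathbb E\bigl|P^kf(X_i)-\pi(f)\bigr| .
$$
Clearly $a(k)\le\sup_{x,A}|P^k(x,A)-\pi(A)|$. If $X_0$ has density $f_0$ with respect to $\pi$, the Cauchy–Schwarz inequality gives
$$
a(k)\le\|f_0\|_{L^2(\pi)}\,\|P^k-\pi\|_{L^2(\pi)\to L^2(\pi)}. \tag{2.1}
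$$
For $\tau\ge1$ we consider the following condition.

**G($\tau$):** $a(k)\le2e^{-k/\tau}$ for all $k\ge1$.

Since $a\le1$, any bound $a(k)\le C\rho^k$ with $\rho<1$ implies G($\tau$) for some $\tau$.

For adaptive chains we use the framework of [4]. Let $\{P_\theta,\theta\in\Theta\}$ be a jointly measurable family of Markov kernels with invariant distribution $\pi$. The process $\{(X_k,\theta_k)\}$ is adapted to $\{\mathcal F_k\}$, and the conditional law of $X_{k+1}$ given $\mathcal F_k$ is $P_{\theta_k}(X_k,\cdot)$.

**A1:** There are a function $V\ge1$ and constants $C_0<\infty$, $\rho\in(0,1)$, $p>2$ such that $\mathbb EV(X_0)\le C_0$, $|h|^p\le C_0V$ and, for all $\theta$, $x$ and $k\ge0$,
$$
P_\theta V\le\rho V+C_0,\qquad \|P_\theta^k(x,\cdot)-\pi\|_V\le C_0\rho^kV(x).
$$

Put $W=V^{1/p}$ and $\mathsf d(\theta,\theta')=\sup_{|f|_W\le1}|P_\theta f-P_{\theta'}f|_W$. We allow two kinds of adaptation.

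**A2** (diminishing adaptation)**:** For some $\kappa\in(1/2,1)$ and all $k\ge1$, $\mathsf d(\theta_k,\theta_{k-1})\le C_0k^{-\kappa}V^{1/2}(X_k)$.

**A3** (delayed adaptation)**:** For every $j\ge0$ we have $\theta_k=\vartheta_j$ for $j\ell\le k<(j+1)\ell$, where $\vartheta_j$ is $\mathcal F_{(j-1)_+\ell}$-measurable and $\ell$ is the batch length.

A1 and A2 follow from the assumptions of Theorem 4.1 of [4]. A3 puts no restriction on the size of the changes in $\theta$, and it holds for a Markov chain. Infrequent adaptation is studied in [8]; A3 asks in addition for a delay.

With $\bar h=h-\mu$, we define
$$
g_\theta=\sum_{i\ge0}P_\theta^i\bar h,\qquad G_k=g_{\theta_{k-1}}(X_k)-P_{\theta_{k-1}}g_{\theta_{k-1}}(X_{k-1}).
$$
In asymptotic statements the process may depend on $n$, provided that $C_0$, $\rho$, $p$ and $\kappa$ do not.

## 3. A confidence interval

Let $n=m\ell$ with $m\ge3$. We run the sampler for $n+\ell$ steps and discard the first $\ell$. For $1\le j\le m$, set
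$$
B_j=\frac1\ell\sum_{k=j\ell+1}^{(j+1)\ell}h(X_k),\qquad \bar B_j=\frac1j\sum_{i=1}^jB_i,\qquad \pi_n(h)=\bar B_m .
$$
Let $\mathcal G_j=\mathcal F_{(j+1)\ell}$ for $j\ge-1$. We estimate $\sigma^2/\ell$ along the run by
$$
\hat\nu_j^2=\frac1j\Biggl\{\sum_{i=1}^j(B_i-\bar B_j)^2+2\sum_{i=2}^j(B_i-\bar B_j)(B_{i-1}-\bar B_j)\Biggr\},
$$
with $\hat\nu_j^2=0$ for $j\le0$. This is a batch version of the flat-top kernel estimator of [22].

**Algorithm 3.1.**

1. For $1\le j\le m$ and $u\in[0,1]$, set
$$
s_j^2=(\hat\nu_{j-2}^2)_++\frac{(\log m)\wedge(m/j)}{j},\qquad
\lambda_j(u)=\min\Bigl\{\frac{\chi(u)}{s_j\sqrt{m+1-j}},\ \frac u8,\ \frac{1-u}8\Bigr\}.
$$
2. For $t\in\mathbb R$ and $u\in(0,1)$, define $M_j=M_j(t,u)$ by $M_{-1}=M_0=u$ and
$$
M_j=M_{j-1}+\lambda_j(M_{j-2})\,[B_j-t]. \tag{3.1}
$$
3. Draw $U$ uniformly on $(0,1)$, independently of the run. Set
$$
T_n(u)=\sup\{t:M_m(t,u)>U\}\in[-\infty,\infty],\qquad I_n=[T_n(\alpha/2),\,T_n(1-\alpha/2)].
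$$

To motivate (3.1), let $w$ be a Brownian motion started at $q_u$. The martingale $M_s=\Phi(w_s/\sqrt{1-s})$ starts at $u$, solves $dM_s=\chi(M_s)\,dw_s/\sqrt{1-s}$, and ends at the indicator of $\{w_1>0\}$. Recursion (3.1) is a delayed version of this equation. We thus expect $M_m(t,u)$ to be close to the indicator of $\{t<\pi_n(h)+q_u\sigma/\sqrt n\}$.

**Proposition 3.1.** *For every data sequence, $M_j(t,u)$ lies in $(0,1)$, is continuous and nonincreasing in $t$, and is nondecreasing in $u$. Hence $T_n$ is nondecreasing, and*
$$
t<T_n(u)\iff M_m(t,u)>U. \tag{3.2}
$$

*Proof.* See Section 6.1. ∎

The endpoints can therefore be found by bisection, at a cost of $O(m)$ per evaluation. The next result holds for any adapted process and any real number $\mu$.

**Proposition 3.2.** *Let $\Delta_n=\sum_{j=1}^m\mathbb E\bigl|\mathbb E([B_j-\mu]\mid\mathcal G_{j-2})\bigr|$. Then*
$$
\sup_{0<u<1}\bigl|\mathbb P(\mu<T_n(u))-u\bigr|\le\frac{\Delta_n}{16},\qquad
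\bigl|\mathbb P(\mu\in I_n)-(1-\alpha)\bigr|\le\frac{\Delta_n}8 .
$$

*Proof.* By (3.2), $\mathbb P(\mu<T_n(u))=\mathbb EM_m(\mu,u)$. The factor $\lambda_j(M_{j-2})$ is $\mathcal G_{j-2}$-measurable and lies in $[0,1/16]$. Taking expectations in (3.1) gives the first bound. The second follows because $T_n(u)=\mu$ implies $U=M_m(\mu,u)$, which has probability zero. ∎

The estimator $\hat\nu_j^2$ does not appear in $\Delta_n$. Its quality matters only for the length of the interval.

## 4. Coverage and length

We begin with Markov chains. Let $\gamma(k)=\pi(\bar hP^{|k|}\bar h)$ and
$$
\sigma_\ell^2=\sum_{k\in\mathbb Z}\bigl\{1\wedge(2-|k|/\ell)_+\bigr\}\gamma(k).
$$
When the autocovariances are summable, $\sigma^2=\sum_k\gamma(k)$ and $|\sigma^2-\sigma_\ell^2|\le2\sum_{k>\ell}|\gamma(k)|$. We use the condition
$$
\ell\operatorname{Var}_\pi(B_1)=\sum_{k\in\mathbb Z}(1-|k|/\ell)_+\gamma(k)\le2\sigma_\ell^2 . \tag{4.1}
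$$
It holds for every $\ell$ if the autocovariances are nonnegative, as they are for lazy reversible chains. It holds for all large $\ell$ if they are summable and $\sigma>0$.

The following is our main result.

**Theorem 4.1.** *Let $\{X_k\}$ be a Markov chain with invariant distribution $\pi$, and let $0\le h\le1$.*

(a) *For all $u\in(0,1)$, $|\mathbb P(\pi(h)<T_n(u))-u|\le m\,a(\ell)/16$, and (1.2) holds.*

(b) *For each $A\ge1$ there is a constant $C$, depending only on $A$, such that under (4.1), for all $u\in[m^{-A},1-m^{-A}]$,*
$$
\mathbb P\Bigl(\Bigl|T_n(u)-\pi_n(h)-\frac{q_u\sigma_\ell}{\sqrt n}\Bigr|>C\,\frac{\ell\log^6m}{n}\Bigr)\le C\bigl(m^{-A}+m^2a(\ell)\bigr).
$$

*Proof.* See Section 6.3. ∎

**Corollary 4.1.** *Assume also G($\tau$). Then*
$$
\bigl|\mathbb P(\pi(h)\in I_n)-(1-\alpha)\bigr|\le\frac{n}{4\ell}\,e^{-\ell/\tau}.
$$
*If $\ell\ge4\tau\log n$ and (4.1) holds, then with probability at least $1-C/m$ both endpoints of $I_n$ are within $C\ell\log^6n/n$ of those of (1.1). The constant $C$ depends only on $\alpha$.*

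*Proof.* Under G($\tau$) the law of $X_i$ converges to $\pi$ in total variation. Hence $|\gamma(k)|\le\pi(|P^k\bar h|)\le a(k)$, and
$$
|\sigma-\sigma_\ell|^2\le|\sigma^2-\sigma_\ell^2|\le4\tau e^{-\ell/\tau}\le n^{-3}.
$$
Apply Theorem 4.1 with $A=1$. For $m<2/\alpha$ the second claim is trivial. ∎

We now turn to adaptive chains and unbounded functions.

**Theorem 4.2.** *Assume A1, and either A2 or A3. There are constants $C<\infty$ and $\rho_1<1$, depending only on the constants in the assumptions, such that*
$$
\Delta_n\le C\bigl(m\rho_1^\ell+m\ell^{-p/2}+n^{1-\kappa}/\ell\bigr).
$$
*The second term can be omitted if $0\le h\le1$. The third can be omitted under A3.*

*Proof.* See Section 6.4. ∎

**Theorem 4.3.** *Assume A1, and either A2 or A3. Fix $u\in(0,1)$.*

(a) *If $\ell\asymp\sqrt n$, then $T_n(u)-\pi(h)=O_{\mathbb P}(n^{-1/2})$.*

(b) *Let $\ell=o(\sqrt n)$ and $\ell=n^{1/2-o(1)}$. Suppose that, for some random variable $\Gamma\in(0,\infty)$,*
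$$
\max_{n^{3/4}\le k\le n+\ell}\Bigl|\frac1k\sum_{i=1}^kG_i^2-\Gamma^2\Bigr|\to0\quad\text{in probability}. \tag{4.2}
$$
*Then $T_n(u)=\pi_n(h)+q_u\Gamma/\sqrt n+o_{\mathbb P}(n^{-1/2})$.*

*Proof.* See Section 6.5. ∎

For a process that does not depend on $n$, (4.2) holds as soon as $k^{-1}\sum_{i\le k}G_i^2\to\Gamma^2$ almost surely. This is the almost sure form of condition (3.2) of [4]. When such a limit exists, first-order validity of the usual studentized interval can also be derived from stable convergence [13]. Theorem 4.2 and Theorem 4.3(a) need no limit.

### 4.1. Lower bounds

Fix $\alpha\in(0,1/2)$ and put $\beta=(1-2\alpha)/4$. Let $I$ be any interval computed from $h(X_1),\dots,h(X_N)$ and independent random numbers. We constrain only its length $|I|$, and only for independent data.

**Theorem 4.4.** *Let $K\ge1$ and $1/N\le r\le K/\sqrt N$. Suppose that*
$$
\mathbb P\bigl(|I|>K\sigma/\sqrt N+r\bigr)\le\beta \tag{4.3}
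$$
*for every i.i.d. sequence with values in $[0,1]$, where $\sigma^2$ is its variance. There are constants $c,C>0$, depending only on $\alpha$ and $K$, such that the following hold for $N\ge C$.*

(a) *For every $\tau\in[1,N]$, there are a finite Markov chain satisfying G($\tau$) and a function $0\le h\le1$ for which*
$$
\bigl|\mathbb P(\pi(h)\in I)-(1-\alpha)\bigr|\ge c\exp(-CNr/\tau).
$$

(b) *For every $\kappa\in(1/2,1)$, there are an adaptive chain and a function $0\le h\le1$, satisfying A1 and A2 with $V\equiv1$, $C_0=4$ and $\rho=1/2$, for which*
$$
\bigl|\mathbb P(\pi(h)\in I)-(1-\alpha)\bigr|\ge cN^{1/2-\kappa}.
$$

*Proof.* See Section 6.6. ∎

### 4.2. Choosing the batch length

For $\ell\le\sqrt n/\log^6n$ and large $n$, Theorem 4.1 shows that $I_n$ satisfies (4.3) with $N=n+\ell$ and $r\asymp\ell\log^6n/n$. So the exponent $\ell/\tau$ in Corollary 4.1 is optimal up to the factor $\log^6n$.

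For $\ell\asymp\sqrt n$, Theorem 4.3(a) gives (4.3) with $r\asymp n^{-1/2}$. The required uniformity holds because the process may depend on $n$. Consequently, for $0\le h\le1$, the smallest worst-case coverage error of an interval of length $O(n^{-1/2})$ is

- $\exp(-\Theta(\sqrt n))$ over the chains satisfying G($\tau$), for fixed $\tau$;
- $\Theta(n^{1/2-\kappa})$ over the adaptive chains satisfying A1 and A2, for fixed $C_0\ge4$, $\rho\in[1/2,1)$ and $p$.

The same interval attains both rates.

If a bound on $\tau$ is known, take $\ell$ of order $\tau\log n$ with $\ell\ge4\tau\log n$, and replace $\alpha$ by $\alpha-n^{-3}$. The coverage is then at least $1-\alpha$ for the given $n$. The bound on $\tau$ enters the length only through a term $O(\tau\log^7n/n)$, so a crude bound costs nothing at first order.

### 4.3. Discussion

The interval uses one additional uniform random number. By Theorem 4.1(b), its effect on the endpoints is $O(\ell\log^6n/n)$, and the lower bounds allow for such randomization.

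The exponential rates are proved for bounded $h$. They are informative only when $\ell$ exceeds the mixing time, and the procedure does not detect a chain that has failed to mix. We have not optimized the constants or the power of the logarithm, and we make no claim about numerical performance in short runs.

## 5. Examples

### 5.1. Logistic regression

With a Gaussian prior, the posterior of a logistic regression on $\mathbb R^d$ is strongly log-concave and smooth. Let $\varkappa$ be its condition number. A suitably scaled Gaussian random walk Metropolis kernel has spectral gap at least $c/(\varkappa d)$ [2]. It is a positive operator [7], so (4.1) holds.

Start from the Gaussian distribution centered at the mode whose precision is the smoothness constant. Then $f_0\le\varkappa^{d/2}$. By (2.1), some $\ell\asymp\varkappa d(d\log\varkappa+\log n)$ gives $a(\ell)\le n^{-4}$. For any posterior probability, $I_n$ then has coverage error at most $n^{-3}$. With high probability, its endpoints are within $\varkappa d^2/n$ of (1.1), up to logarithmic factors.

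### 5.2. The adaptive Metropolis algorithm

Consider the version of the algorithm of [12] studied in Section 4.1 of [4], under the tail condition B1 stated there. It is shown there that A1 and A2 hold with $V\propto\pi^{-\zeta}$, $0<\zeta<1$, and with every $\kappa<1$. Indicators and polynomials satisfy $|h|^p\le CV$ for every $p$. With $\ell\asymp\sqrt n$, the interval has length $O_{\mathbb P}(n^{-1/2})$ and coverage error at most $n^{-1/2+o(1)}$.

Now use, throughout each batch, the proposal covariance that was available at the start of the preceding batch. Then A1 and A3 hold. The length remains $O_{\mathbb P}(n^{-1/2})$. The coverage error becomes $O(e^{-c\sqrt n})$ for posterior probabilities, and smaller than every power of $n$ for posterior moments.

## 6. Proofs

We write $C$ and $c$ for positive constants that may change from line to line. We use the inequalities of Burkholder and Doob [13]. We also use Freedman's inequality [10]: for martingale differences $|d_i|\le b$ with conditional variances $\varsigma_i^2$,
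$$
\mathbb P\Bigl(\exists k:\ \Bigl|\sum_{i\le k}d_i\Bigr|\ge x,\ \sum_{i\le k}\varsigma_i^2\le v\Bigr)\le2\exp\Bigl(-\frac{x^2}{2v+2bx}\Bigr).
$$

Set $D_j=B_j-\mu$ and $b_j=[B_j-t]$, with $D_j=b_j=0$ for $j\le0$. Set $Q_j=D_j^2+2D_jD_{j-1}$ and $\bar D_j=\bar B_j-\mu$. Expanding the definition of $\hat\nu_j^2$ gives
$$
\hat\nu_j^2=\frac1j\sum_{i=1}^jQ_i-\Bigl(3+\frac2j\Bigr)\bar D_j^2+\frac2j\bar D_j(D_1+D_j). \tag{6.1}
$$
Replacing $(h,t,u,U)$ by $(1-h,1-t,1-u,1-U)$ turns $M_j$ into $1-M_j$. By this symmetry, each lower bound for $T_n(u)$ below has a matching upper bound.

### 6.1. Proof of Proposition 3.1

The function $\lambda_j$ does not depend on $t$ or on the starting value. It is concave on $[0,1]$, and $0\le\lambda_j(u)\le\{u\wedge(1-u)\}/8$. Hence it is $1/8$-Lipschitz, and it remains so when extended by zero to $\mathbb R$.

Let $M$ and $M'$ be the solutions for $(t,u)$ and $(t',u')$, where $t'\le t$ and $0\le u\le u'\le1$. Put $d_j=M_j'-M_j$. Since $b_j'\ge b_j$ and $|b_j|\le2$,
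$$
d_j=d_{j-1}+\{\lambda_j(M_{j-2}')-\lambda_j(M_{j-2})\}b_j+\lambda_j(M'_{j-2})(b_j'-b_j)\ge d_{j-1}-\tfrac14|d_{j-2}|.
$$
We have $d_0=d_{-1}\ge0$, so induction gives $d_j\ge d_{j-1}/2\ge0$. This proves monotonicity.

The starting values $0$ and $1$ give constant solutions. Comparison with them yields
$$
M_j\ge\tfrac12M_{j-1},\qquad 1-M_j\ge\tfrac12(1-M_{j-1}). \tag{6.2}
$$
Thus $M_j\in(0,1)$. Continuity is clear, and (3.2) follows. ∎

We note that (3.1) and (6.2) imply
$$
|M_j-M_{j-1}|\le\tfrac14|b_j|\,\{M_{j-1}\wedge(1-M_{j-1})\}. \tag{6.3}
$$

### 6.2. Three lemmas on the recursion

Let $\psi(u)=\log\{u/(1-u)\}$ and $\lambda_j^*=\lambda_j(M_{j-2})/\{M_{j-2}(1-M_{j-2})\}$. The variable $\lambda_j^*$ is $\mathcal G_{j-2}$-measurable.

**Lemma 6.1.** *We have $(8s_j\sqrt m)^{-1}\le\lambda_j^*\le1/4$. If $t=\mu-\delta$ with $0\le\delta\le1$, and $\max_j|D_j|\le1$, then for an absolute constant $C$,*
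$$
\psi(M_m)\ge\psi(u)+\sum_j\lambda_j^*D_j+\delta\sum_j\lambda_j^*-C\Bigl(\sum_jD_j^2+m\delta^2\Bigr).
$$

*Proof.* The bounds on $\lambda_j^*$ follow from $s_j^2\ge1/j$ and $\chi(u)\ge2\varphi(0)\{u\wedge(1-u)\}$. By (6.2), and by (6.3) at $j$ and $j-1$,
$$
\log\frac{M_j}{M_{j-1}}=\frac{\lambda_j(M_{j-2})}{M_{j-1}}b_j+O(b_j^2)=\frac{\lambda_j(M_{j-2})}{M_{j-2}}b_j+O(b_j^2+b_{j-1}^2).
$$
The same computation applies to $1-M_j$. Hence $\psi(M_j)-\psi(M_{j-1})=\lambda_j^*b_j+O(b_j^2+b_{j-1}^2)$. Sum over $j$, with $b_j=D_j+\delta$. ∎

The next lemma describes the recursion on the Gaussian scale. Put
$$
v_j=\frac{m+1-j}m,\qquad y_j=\Phi^{-1}(M_j),\qquad x_j=\sqrt{v_j}\,y_j,\qquad z_j=\frac{b_j}{s_j\sqrt m},
$$
with $y_j=q_u$ and $z_j=0$ for $j\le0$. Put also
$$
Z_j=z_j^2+2z_jz_{j-1}-\frac1m,\qquad \bar z_j=m^{-1/2}+|z_j|+|z_{j-1}|+|z_{j-2}| .
$$

**Lemma 6.2.** *Let $\Lambda\ge1$ and $1\le k\le m$. Suppose that $|y_j|\le\Lambda$ for $j<k$, and that $(1\wedge s_j)\sqrt{mv_k}\ge100\Lambda$ for $1\le j\le k$. Then for $1\le j\le k$,*
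$$
x_j-x_{j-1}=z_j+\frac{y_{j-3}}{2\sqrt{v_j}}Z_j+O\Bigl(\frac{\Lambda^2\bar z_j^3}{v_j}\Bigr), \tag{6.4}
$$
*with an absolute implied constant.*

The delay produces the term $2z_jz_{j-1}$ in $Z_j$. This term matches the covariance between adjacent batches, which is why no gaps are needed.

*Proof.* Let $\zeta_j=z_j/\sqrt{v_j}$, $\omega_j=\bar z_j/\sqrt{v_j}$ and $d_j=y_j-y_{j-1}$. The hypotheses give $\Lambda\omega_j\le1/10$.

By Mills' inequality, $\varphi(y)\le(1+|y|)\Phi(-|y|)$. So the minimum defining $\lambda_j(M_{j-2})$ is attained by its first term, and
$$
\Phi(y_j)-\Phi(y_{j-1})=\varphi(y_{j-2})\zeta_j .
$$
Dividing by $\varphi(y_{j-1})$, we obtain
$$
\int_0^{d_j}e^{-y_{j-1}s-s^2/2}\,ds=\zeta_j\exp\bigl(y_{j-1}d_{j-1}-d_{j-1}^2/2\bigr). \tag{6.5}
$$

We claim that $|d_j|\le2|\zeta_j|$. Suppose this holds at $j-1$. Then the right-hand side of (6.5) is at most $e^{0.2}|\zeta_j|$ in absolute value. The integrand is at least $e^{-0.22}$ for $|s|\le2|\zeta_j|$. Since $2e^{-0.22}>e^{0.2}$, the claim follows by induction.

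Taylor expansion of (6.5) now gives $d_j=\zeta_j+O(\Lambda(\zeta_j^2+\zeta_{j-1}^2))$ and
$$
d_j-\tfrac12y_{j-1}d_j^2=\zeta_j+y_{j-1}\zeta_jd_{j-1}+O(\Lambda^2\omega_j^3).
$$
Substitute the first relation, at $j$ and $j-1$, into the quadratic terms of the second. Since $\zeta_{j-1}=z_{j-1}/\sqrt{v_j}+O(\omega_j^3)$, we get
$$
d_j=\frac{z_j}{\sqrt{v_j}}+\frac{y_{j-1}}{2v_j}(z_j^2+2z_jz_{j-1})+O(\Lambda^2\omega_j^3).
$$
Moreover,
$$
x_j-x_{j-1}=\sqrt{v_j}\,d_j-(\sqrt{v_{j-1}}-\sqrt{v_j})\,y_{j-1},\qquad
\sqrt{v_{j-1}}-\sqrt{v_j}=\frac1{2m\sqrt{v_j}}+O(\sqrt{v_j}\,\omega_j^4).
$$
This gives (6.4) with $y_{j-1}$ in place of $y_{j-3}$. The replacement is allowed because $y_{j-1}-y_{j-3}=O(\omega_j)$ and $Z_j=O(\bar z_j^2)$. ∎

The last lemma shows that the outcome is essentially decided once $y_j$ is large.

**Lemma 6.3.** *Let $S\in\{0,\dots,m-1\}$ be a stopping time for $\{\mathcal G_j\}$. Let $\Lambda\ge1$ and $K\ge0$, and let $\beta_j\ge0$ be $\mathcal G_{j-2}$-measurable. Set*
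$$
A_j=\bigl\{\mathbb E(b_j\mid\mathcal G_{j-2})\ge-Ks_j/\sqrt m-\beta_j\bigr\}.
$$
*Then*
$$
\mathbb P\bigl(y_S>\Lambda,\ M_m\le U,\ A_j\text{ holds for }S+2\le j\le m\bigr)\le e^{4K\Lambda}\Bigl\{(2+2K)\varphi(\Lambda)+\sum_j\mathbb E\beta_j\Bigr\}.
$$

*Proof.* Let $N_j=1-M_j$. Let $E_j$ be the event that $S<j$, $y_S>\Lambda$ and $A_i$ holds for $S+2\le i\le j$. Put $e_j=\mathbb E(N_j;E_j)$, so that $e_0=0$. The probability to be bounded is $e_m$.

On $E_j\cap\{S=j-1\}$, (6.3) gives $N_j\le2\Phi(-\Lambda)\le2\varphi(\Lambda)$. The event $E_j\cap\{S\le j-2\}$ belongs to $\mathcal G_{j-2}$ and is contained in $E_{j-1}$. The tangent to $\chi$ at $\Phi(-\Lambda)$, together with (6.2), gives
$$
\chi(M_{j-2})=\chi(N_{j-2})\le\varphi(\Lambda)+2\Lambda N_{j-1}.
$$
Conditioning the increment in (3.1) on $\mathcal G_{j-2}$, we find
$$
e_j\le e_{j-1}+\frac{K}{m\sqrt{v_j}}\{\varphi(\Lambda)+2\Lambda e_{j-1}\}+\mathbb E\beta_j+2\varphi(\Lambda)\mathbb P(S=j-1).
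$$
Iterate, using $m^{-1}\sum_jv_j^{-1/2}\le2$. ∎

### 6.3. Proof of Theorem 4.1

For (a), note that $[D_j]=D_j$. Also $\mathbb E(B_j\mid\mathcal G_{j-2})=P^\ell f(X_{(j-1)\ell})$, where $f=\ell^{-1}\sum_{i=1}^\ell P^ih$ takes values in $[0,1]$ and $\pi(f)=\mu$. So $\Delta_n\le m\,a(\ell)$, and Proposition 3.2 applies.

We turn to (b). Constants depend only on $A$. We may assume that $m$ exceeds such a constant, since otherwise the bound is trivial. Put
$$
L=\log m,\qquad \nu^2=\sigma_\ell^2/\ell,\qquad \bar\nu^2=\nu^2+1/m,\qquad T^\circ=\pi_n(h)+q_u\nu/\sqrt m .
$$
We must bound $|T_n(u)-T^\circ|$. Note that $|q_u|\le\sqrt{2AL}$.

For the stationary chain and $j\ge2$,
$$
\mathbb E_\pi Q_j=\operatorname{Var}_\pi(B_1+B_2)-\operatorname{Var}_\pi(B_1)=\nu^2 .
$$
In particular $\nu\le1$. Condition (4.1) says that $\mathbb E_\pi D_j^2\le2\nu^2$.

*Step 1: concentration.* Let $F_j$ be $D_j$ or $D_j^2$, with lag $d=2$, or $Q_j$, with lag $d=3$ and $j\ge2$. Let $\bar F$ be its stationary mean. Since $|F_j|\le3|D_j|$, its stationary second moment is at most $18\nu^2$.

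Let $\mathcal E$ be the event that, in all these cases, the conditional means of $F_j$ and $F_j^2$ given $\mathcal G_{j-d}$ are within $1/m$ of their stationary values. As in (a), each such difference has $L^1$ norm at most $Ca(\ell)$. Thus
$$
\mathbb P(\mathcal E^c)\le Cm^2a(\ell).
$$

Call a statement *likely* if the probability that $\mathcal E$ occurs and the statement fails is at most $Cm^{-A-1}$. We shall use at most $Cm$ likely statements, and we work on the event where $\mathcal E$ and all of them hold.

Let $\xi_j$ be $\mathcal G_{j-d}$-measurable weights, and let $\bar\xi_j\ge0$ be deterministic. It is likely that
$$
\Bigl|\sum_{j\le k}\xi_j(F_j-\bar F)\Bigr|\le C\bigl(\bar\nu\sqrt L\,\|\bar\xi\|_2+L\|\bar\xi\|_\infty\bigr) \tag{6.6}
$$
for every $k$ such that $|\xi_j|\le\bar\xi_j$ for all $j\le k$. To see this, replace $\xi_j$ by zero where $|\xi_j|>\bar\xi_j$, and center $F_j$ at its conditional mean. On $\mathcal E$ the centering costs at most $\|\bar\xi\|_1/m\le\bar\nu\|\bar\xi\|_2$. Then apply Freedman's inequality to each residue class modulo $d$. The single term involving $Q_1$ is at most $C\|\bar\xi\|_\infty$.

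Taking $F_j=D_j^2$ and using $\|\bar\xi\|_2^2\le\|\bar\xi\|_1\|\bar\xi\|_\infty$, we see that it is also likely that
$$
\sum_j\bar\xi_jD_j^2\le C\bigl(\bar\nu^2\|\bar\xi\|_1+L\|\bar\xi\|_\infty\bigr). \tag{6.7}
$$

Apply (6.6) to the indicators of initial segments. With (6.1) and $|D_j|\le1$, this gives
$$
|s_j^2-\nu^2|\le C\bigl(\nu\sqrt{L/j}+L/j\bigr),\qquad1\le j\le m, \tag{6.8}
$$
and
$$
|T^\circ-\mu|\le C\bigl(\nu\sqrt{L/m}+L/m\bigr). \tag{6.9}
$$

*Step 2: the case $\nu\sqrt m<L^2$.* Take $t=\mu-\delta$ with $\delta=C'L^6/m$. By (6.6) and (6.7),
$$
\Bigl|\sum_j\lambda_j^*D_j\Bigr|+\sum_jD_j^2\le CL^4 .
$$
By (6.8), $\lambda_j^*\ge cL^{-2}$ for $j\ge m/2$. Also $\psi(u)\ge-AL$, and $m\delta^2\le1$ for large $m$. Lemma 6.1 gives
$$
\psi(M_m)\ge(cC'-C)L^4\ge(A+1)L
$$
if $C'$ is large enough. So it is likely that $M_m>U$, that is, $T_n(u)>\mu-\delta$. Symmetry and (6.9) finish this case.

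*Step 3: normalization when $\nu\sqrt m\ge L^2$.* Put
$$
\epsilon=\frac1{\nu\sqrt m}\in[m^{-1/2},L^{-2}],\qquad c_j=\frac\nu{s_j},\qquad e_j=1\wedge\sqrt{\frac L{\nu^2j}} .
$$
We claim that
$$
|c_j-1|\le Ce_j. \tag{6.10}
$$
If $\nu^2j\ge C'L$ with $C'$ large, this follows from (6.8). Otherwise $j\le C'm/L^3\le m/L$. Then $s_j^2\ge L/j\ge\nu^2/C'$, while $e_j$ is bounded below. This proves the claim.

By (6.9), $|T^\circ-\mu|\le C_1\nu\sqrt{L/m}$ for some constant $C_1$. We consider the points $t=\mu-r\nu/\sqrt m$, where $r$ is a multiple of $\epsilon$ with $|r|\le2C_1\sqrt L$. There are at most $m$ of them. Fix one. Since $|t-\mu|\le1$, no truncation occurs, and
$$
z_j=c_j(\epsilon D_j+r/m).
$$
We compare $x_j$ with
$$
w_j=q_u+\epsilon\sum_{i\le j}D_i+\frac{rj}m .
$$
Note that $w_m=\epsilon m(T^\circ-t)$.

Let $J$ be the largest index with $\sqrt{v_J}\ge L^{7/4}\epsilon$. Then $1\le J<m$ and $\sqrt{v_J}\le\sqrt2L^{7/4}\epsilon$. Applying (6.6) to the indicators of final segments gives
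$$
|w_m-w_j|\le C\sqrt{Lv_j},\qquad j\le J. \tag{6.11}
$$

Let $\Lambda=C_2\sqrt L$, where $C_2\ge\sqrt{2A}$ will be chosen below. The constants denoted by $C$ do not depend on $C_2$. Set
$$
S=J\wedge\min\{j:|y_j|>\Lambda\}.
$$
By (6.10), $(1\wedge s_j)\sqrt{mv_J}\ge cL^{7/4}$. So Lemma 6.2 applies with $k=S$ when $m$ is large.

*Step 4: comparison of $x_S$ and $w_S$.* Let $\varrho_j=1/m+\epsilon^2(D_j^2+D_{j-1}^2+D_{j-2}^2)$. By (6.7), for deterministic weights it is likely that
$$
\sum_j\bar\xi_j\varrho_j\le C\bigl(\|\bar\xi\|_1/m+L\epsilon^2\|\bar\xi\|_\infty\bigr). \tag{6.12}
$$
Since $e_j\ge\sqrt{L/m}$, (6.10) gives $|z_i-\epsilon D_i|\le Ce_j\sqrt{\varrho_j}$ for $i=j-1,j$. Using also $\epsilon^2\nu^2=1/m$, we obtain
$$
\bar z_j^2\le C\varrho_j\le C\epsilon^2,\qquad |Z_j-\epsilon^2(Q_j-\nu^2)|\le Ce_j\varrho_j .
$$
We now sum (6.4) over $j\le S$. There are four error terms.

First, by (6.12), the remainders contribute at most
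$$
C\Lambda^2\epsilon\sum_{j\le J}\varrho_j/v_j\le C\Lambda^2L\epsilon .
$$

Second, replacing $Z_j$ by $\epsilon^2(Q_j-\nu^2)$ costs at most
$$
C\Lambda\sum_{j\le J}e_j\varrho_j/\sqrt{v_j}\le C\Lambda\sqrt L\,\epsilon .
$$
Here we used (6.12) and $\sum_j\{j(m+1-j)\}^{-1/2}\le C$.

Third, apply (6.6) with $\bar\xi_j=\Lambda v_j^{-1/2}1_{\{j\le J\}}$, for which $\|\bar\xi\|_2\le C\Lambda\sqrt{mL}$. This gives
$$
\epsilon^2\Bigl|\sum_{j\le S}\frac{y_{j-3}}{\sqrt{v_j}}(Q_j-\nu^2)\Bigr|\le C\Lambda L\epsilon .
$$

Fourth, apply (6.6) with $\bar\xi_j=Ce_j$. Since $\|e\|_2\le CL/\nu$ and $\|e\|_1\le2m\sqrt L\,\epsilon$,
$$
\Bigl|\sum_{j\le S}z_j-(w_S-q_u)\Bigr|\le\epsilon\Bigl|\sum_{j\le S}(c_j-1)D_j\Bigr|+\frac{|r|}m\sum_j|c_j-1|\le CL^{3/2}\epsilon .
$$

Finally, $|x_0-q_u|\le|q_u|/m$. Altogether $|x_S-w_S|\le CC_2^2L^2\epsilon$, which is at most $\sqrt{Lv_J}$ for large $m$. With (6.11), and with $C_2$ large enough, we get
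$$
|w_m-x_S|\le\tfrac12\Lambda\sqrt{v_S}. \tag{6.13}
$$

*Step 5: conclusion.* Suppose that $w_m\ge3\Lambda L^{7/4}\epsilon$. If $y_S<-\Lambda$, then (6.13) gives $w_m<0$. If $|y_S|\le\Lambda$, then $S=J$, and (6.13) gives $w_m\le\frac32\Lambda\sqrt{v_J}<3\Lambda L^{7/4}\epsilon$. Both are impossible, so $y_S>\Lambda$.

On $\mathcal E$, by (6.10),
$$
\mathbb E(b_j\mid\mathcal G_{j-2})\ge-(\epsilon+|r|)\nu/\sqrt m\ge-Ks_j/\sqrt m,\qquad K=C\sqrt L .
$$
Apply Lemma 6.3 with $\beta_j=0$. Its bound is at most $m^{-A-1}$ if $C_2$ is large enough. So, for each of our points $t$, it is likely that
$$
T^\circ-t\ge3\Lambda L^{7/4}/m\quad\Longrightarrow\quad t<T_n(u).
$$
The points have spacing $1/m$ and extend to distance $2C_1\nu\sqrt{L/m}$ on each side of $\mu$. Moreover $\Lambda L^{7/4}/m=o(\nu\sqrt{L/m})$. Therefore
$$
T_n(u)\ge T^\circ-(3\Lambda L^{7/4}+1)/m .
$$
By symmetry, $|T_n(u)-T^\circ|\le L^3/m$ for large $m$. Since $1/m=\ell/n$, the proof is complete. ∎

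### 6.4. Proof of Theorem 4.2

We use the decomposition $\ell D_j=H_j+R_j+R_j'$ of Lemma A.1. By Burkholder's inequality, $\mathbb E|H_j+R_j|^p\le C\ell^{p/2}$. Since $(|x+y|-2)_+\le|x|^p+|y|$,
$$
\mathbb E\bigl|[D_j]-D_j\bigr|\le C\ell^{-p/2}+\mathbb E|R_j'|/\ell .
$$
The left-hand side vanishes if $0\le h\le1$. Add the bound of Lemma A.1(c), and use $\sum_{j\le m}(j\ell)^{-\kappa}\le Cn^{1-\kappa}/\ell$. ∎

### 6.5. Proof of Theorem 4.3

In both parts $\ell=n^{1/2+o(1)}$. Hence $\Delta_n\to0$. The moment bounds of Section 6.4 also give $\mathbb P(\max_j|D_j|>1)\to0$. Under A3, terms containing $\kappa$ are to be omitted.

Put $\xi_j=\sqrt\ell D_j$ and $\xi_j^0=H_j/\sqrt\ell$, with $H_0=0$. The $\xi_j^0$ are martingale differences bounded in $L^p$. We first show that, for some $c>0$ and any $\mathcal G_{j-2}$-measurable weights $|c_j|\le1$,
$$
\max_k\Bigl|\frac1{\sqrt m}\sum_{j\le k}c_j(\xi_j-\xi_j^0)\Bigr|+\frac1m\sum_j(\xi_j-\xi_j^0)^2=O_{\mathbb P}(n^{-c}), \tag{6.14}
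$$
$$
\max_k\Bigl|\frac\ell m\sum_{j\le k}Q_j-\frac1n\sum_{i=\ell+1}^{(k+1)\ell}G_i^2\Bigr|=O_{\mathbb P}(n^{-c}). \tag{6.15}
$$

The variables $R_j-\mathbb E(R_j\mid\mathcal G_{j-2})$ are martingale differences along even $j$ and along odd $j$. They contribute $O_{\mathbb P}(\ell^{-1/2})$ to the first term of (6.14). Next,
$$
\mathbb E(R_j\mid\mathcal G_{j-2})=\mathbb E(\ell D_j-R_j'\mid\mathcal G_{j-2}).
$$
By Lemma A.1, these conditional means and the $R_j'$ contribute $O(\sqrt n\rho_1^\ell+n^{1/2-\kappa})$ in $L^1$. The second term of (6.14) is at most
$$
\frac2n\Bigl\{\sum_jR_j^2+\Bigl(\sum_j|R_j'|\Bigr)^2\Bigr\}=O_{\mathbb P}(\ell^{-1}+n^{1-2\kappa}).
$$

For (6.15), the Cauchy–Schwarz inequality and (6.14) allow us to replace $\xi_j$ by $\xi_j^0$. The variables
$$
\ell^{-1}\Bigl(H_j^2+2H_jH_{j-1}-\sum_{i=j\ell+1}^{(j+1)\ell}G_i^2\Bigr)
$$
are martingale differences bounded in $L^{p'}$, where $p'=2\wedge(p/2)>1$. Their maximal partial sum is $O_{\mathbb P}(m^{1/p'})$, which proves (6.15).

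*Part (a).* Here $m\asymp\ell\asymp\sqrt n$. Take $t=\mu-r/m$ with $r>0$ fixed. By (6.14), both $\sum_jD_j^2$ and $\sum_j\lambda_j^*D_j$ are $O_{\mathbb P}(1)$, with bounds that do not depend on $r$. For $j\ge m/2$ we have $ms_j^2\le C(1+\sum_iD_i^2)$. Lemma 6.1 gives, with probability tending to one,
$$
\psi(M_m)\ge cr\Bigl(1+\sum_jD_j^2\Bigr)^{-1/2}-O_{\mathbb P}(1)-Cr^2/m .
$$
So $\limsup_n\mathbb P(M_m\le U)\to0$ as $r\to\infty$. Now use (3.2) and symmetry.

*Part (b).* Let $c_j=1/(\sqrt\ell\,s_j)$. Then $c_j\le\sqrt{j/\ell}\le n^{o(1)}$. Since $m/\ell=n^{o(1)}$, relations (6.1), (6.14), (6.15) and (4.2) show that
$$
\max_{\ell\le j\le m}|\ell\hat\nu_{j-2}^2-\Gamma^2|\to0
$$
in probability. Since also $\ell/m\to0$, for every $b>0$ we have
$$
\max_jc_j=O_{\mathbb P}(1),\qquad \max_{j\ge bm}|c_j-1/\Gamma|=o_{\mathbb P}(1). \tag{6.16}
$$

Fix $r\in\mathbb R$ and take $t=\mu-r/\sqrt n$. With probability tending to one, $z_j=c_j(\xi_j/\sqrt m+r/m)$ for all $j$. Define
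$$
w_j=q_u+\frac1\Gamma\Bigl(\frac1{\sqrt m}\sum_{i\le j}\xi_i+\frac{rj}m\Bigr).
$$
Call an array $\{f_j\}$ *regular* if $\max_j|f_j|=O_{\mathbb P}(1)$ and $\max_{|i-j|\le bm}|f_i-f_j|$ tends to zero in probability as $n\to\infty$ and then $b\to0$.

The array $\{w_j\}$ is regular, by (6.14) and the Burkholder and Doob inequalities in $L^p$, $p>2$, applied on blocks of length $bm$. The array $\{\sum_{i\le j}\bar z_i^2\}$ is regular, by (6.14), (6.16) and Hölder's inequality. Furthermore,
$$
\max_j\Bigl|q_u+\sum_{i\le j}z_i-w_j\Bigr|+\max_j\Bigl|\sum_{i\le j}Z_i\Bigr|=o_{\mathbb P}(1). \tag{6.17}
$$
To verify the first term, replace $\xi_i$ by $\xi_i^0$ using (6.14), and split the sum at $i_0=\lceil bm\rceil$. By Doob's inequality, after truncating the weights, the part before $i_0$ is $O_{\mathbb P}(\sqrt b)$. After $i_0$, write $c_i-1/\Gamma=(c_i-c_{i_0})+(c_{i_0}-1/\Gamma)$. The first summand is predictable and uniformly $o_{\mathbb P}(1)$, and the second is $o_{\mathbb P}(1)$ and does not depend on $i$. For the second term of (6.17), use the regularity of $\sum\bar z_i^2$ before $i_0$, and (6.15), (6.16) and (4.2) after $i_0$.

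Now fix $b\in(0,1)$ and a constant $\Lambda>1\vee|q_u|$. Let $J=\lfloor(1-b)m\rfloor$ and $S=J\wedge\min\{j:|y_j|>\Lambda\}$. By (6.16), $\min_js_j\sqrt m\to\infty$ and $\max_j\bar z_j\to0$ in probability. Lemma 6.2 and (6.17) give, uniformly in $j\le S$,
$$
x_j-w_j=\sum_{i\le j}\frac{y_{i-3}}{2\sqrt{v_i}}Z_i+o_{\mathbb P}(1).
$$
The coefficients are bounded and $|Z_i|\le C\bar z_i^2$. So $\{x_{j\wedge S}\}$ is regular, and hence so is $\{y_{j\wedge S}\}$. Divide the indices into a fixed number of equal blocks, and freeze the coefficient on each block. The frozen sum is $o_{\mathbb P}(1)$ by (6.17). The error from freezing vanishes as the number of blocks grows. Thus $\max_{j\le S}|x_j-w_j|=o_{\mathbb P}(1)$.

Since $\max_j|w_j|=O_{\mathbb P}(1)$, it follows that $\limsup_n\mathbb P(S<J)\to0$ as $\Lambda\to\infty$. We conclude that $x_J-w_J=o_{\mathbb P}(1)$ for every $b$.

Let $\eta>0$. On $\{w_m>\eta\}$ we have $y_J>\Lambda_b:=\eta/(3\sqrt b)$, outside an event whose limiting probability vanishes as $b\to0$. Apply Lemma 6.3 at the time $J$, with $\beta_j=|\mathbb E([D_j]\mid\mathcal G_{j-2})|$. The events $A_j$ hold when $|r|\max_jc_j\le K$. The bound of the lemma is
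$$
e^{4K\Lambda_b}\{(2+2K)\varphi(\Lambda_b)+\Delta_n\}.
$$
Let $n\to\infty$, then $b\to0$, then $K\to\infty$. We obtain $\mathbb P(w_m>\eta,\ T_n(u)\le t)\to0$. By symmetry, $\mathbb P(w_m<-\eta,\ T_n(u)>t)\to0$.

Finally, $w_m=\sqrt n\,(T^\circ-t)/\Gamma$, where $T^\circ=\pi_n(h)+q_u\Gamma/\sqrt n=\mu+O_{\mathbb P}(n^{-1/2})$. Applying the last two limits on arbitrarily wide and fine finite grids of values of $r$ proves (b). ∎

### 6.6. Proof of Theorem 4.4

Let $s=r\sqrt N/K\in(0,1]$. Let $\mathbb Q_x$ be the law under which the observations are i.i.d. and equal to $s$ with probability $x$, and to $0$ otherwise. These laws belong to the classes in both (a) and (b). We may therefore assume that the coverage error is at most $\beta$ under each of them.

Let $E=\{s/2\in I\}$. Under $\mathbb Q_x$, the length bound in (4.3) is smaller than $2Ks/\sqrt N$. An interval that short cannot contain both $sx$ and $s/2$ when $x\le1/2-2K/\sqrt N$. Hence
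$$
\mathbb Q_x(E)\le\alpha+2\beta=1-\alpha-2\beta\qquad\text{for }x\le\tfrac12-2K/\sqrt N. \tag{6.18}
$$

*Part (a).* Let $d=\lceil4Nr/\beta\rceil$ and $d'=d(1-s/2)/s$. For $t\in[0,1]$, let $\eta=t\beta/N$. Consider a chain on the states $o_0,o_1,e_1,\dots,e_d$, started at $o_0$, with
$$
h(o_0)=0,\qquad h(o_1)=s,\qquad h(e_i)=1 .
$$
From $e_i$ with $i\ge2$ the chain moves to $e_{i-1}$. From $o_0$, $o_1$ or $e_1$ it moves according to
$$
\mathsf q_t=\Bigl(\frac{1-\eta}2+\eta d'\Bigr)\delta_{o_0}+\Bigl(\frac{1-\eta}2-\eta d'\Bigr)\delta_{o_1}+\eta\,\delta_{e_d}.
$$
We have $2Kt/\sqrt N\le\eta d'\le5Kt/\sqrt N$, so $\mathsf q_t$ is a probability measure for large $N$. Between successive draws from $\mathsf q_t$, the sum of $h-s/2$ has mean $-s\eta d'+\eta d(1-s/2)=0$. Thus $\pi(h)=s/2$ for every $t$, and the coverage error is $|f(t)|$, where
$$
f(t)=\mathbb P_t(E)-(1-\alpha).
$$

At $t=1$, the chain visits $e_d$ within $N$ steps with probability at most $\beta$. Given that it does not, the output has law $\mathbb Q_x$ with $x\le1/2-2K/\sqrt N$. So (6.18) gives $f(1)\le-\beta$.

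The function $f$ is a polynomial. For complex $|t|\le2$, the inequality $|v+w|+|v-w|\le2(|v|^2+|w|^2)^{1/2}$ shows that the absolute values of the three weights of $\mathsf q_t$ sum to at most $1+C/N$. Summing over paths gives $|f(t)|\le C$ on this disc.

By Cauchy's estimates, the $k$th coefficient of $f$ is at most $C2^{-k}$ in absolute value. Since $|f(1)|\ge\beta$, there are a constant $k_0$ and some $k\le k_0$ with $|f^{(k)}(0)|\ge c$. The derivatives of order at most $k_0+1$ are bounded on $[0,1]$, so $|f^{(k)}|\ge c/2$ on an interval $[0,c']$. Taking a $k$th finite difference on $[0,c't_0]$, we obtain
$$
\max_{0\le t\le t_0}|f(t)|\ge c\,t_0^{k_0},\qquad0<t_0\le1. \tag{6.19}
$$

It remains to check G($\tau$) for $t\le t_0=R^{-d}$, where $R=e^{2/\tau}$. For such $t$ we have $\eta R^d\le1/N$. Also $\tau\le N$, and $d\le N$ for large $N$. If $\lambda$ is a signed measure of total mass zero, then
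$$
\lambda P=\sum_{i\ge2}\lambda(e_i)(\delta_{e_{i-1}}-\mathsf q_t).
$$
Put $\|\lambda\|=\sum_{i\ge2}R^i|\lambda(e_i)|$. For $0\le g\le1$ we get
$$
\|\lambda P\|\le R^{-1}(1+\eta R^d)\|\lambda\|\le e^{-1/\tau}\|\lambda\|,\qquad |\lambda Pg|\le R^{-2}\|\lambda\| .
$$
Each state $e_i$ has probability at most $\eta$, at every time and under $\pi$. So $\mathbb E\|\delta_{X_j}-\pi\|\le2\eta dR^d\le2$, and G($\tau$) follows. Since $d\le5Nr/\beta$, (6.19) proves (a).

*Part (b).* Increasing $r$ preserves (4.3), so we may take $r=K/\sqrt N$ and $s=1$. Write $Y_k=h(X_k)$ and
$$
\partial_k=\mathbb Q_{1/2}(E\mid Y_1,\dots,Y_{k-1},Y_k=1)-\mathbb Q_{1/2}(E\mid Y_1,\dots,Y_{k-1},Y_k=0).
$$
Then $\mathbb Q_{1/2}(E\mid Y_1,\dots,Y_N)=\mathbb Q_{1/2}(E)+\sum_k\partial_k(Y_k-1/2)$. For a predictable sequence $\delta$, let $\mathbb Q^\delta$ be the law under which $Y_k=1$ with conditional probability $1/2+\delta_k$. We have
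$$
\mathbb Q^\delta(E)-\mathbb Q_{1/2}(E)=\mathbb E^\delta\sum_k\delta_k\partial_k. \tag{6.20}
$$

Put $x=1/2-2K/\sqrt N$, $\Sigma_k=\sum_{i\le k}|\partial_i|$ and $\Sigma^*=\beta\sqrt N/(4K)$. First take $\delta_k=-(2K/\sqrt N)1_{\{\Sigma_k\le\Sigma^*\}}$. Then (6.20) is at most $\beta/2$ in absolute value, whereas $\mathbb Q_{1/2}(E)-\mathbb Q_x(E)\ge\beta$ by (6.18). The laws $\mathbb Q^\delta$ and $\mathbb Q_x$ agree on $\{\Sigma_N\le\Sigma^*\}$. Therefore
$$
\mathbb Q_x(\Sigma_N>\Sigma^*)\ge\beta/2 .
$$

Next take $\delta_k=\frac14N^{-\kappa}\operatorname{sign}(\partial_k)$. The conditional success probabilities under $\mathbb Q_x$ and $\mathbb Q^\delta$ differ by $O(N^{-1/2})$, so
$$
\mathbb E^\delta(d\mathbb Q_x/d\mathbb Q^\delta)^2\le(1+C/N)^N\le C.
$$
By the Cauchy–Schwarz inequality, $\mathbb Q^\delta(\Sigma_N>\Sigma^*)\ge c$. Then (6.20) gives
$$
\mathbb Q^\delta(E)-\mathbb Q_{1/2}(E)\ge cN^{1/2-\kappa}.
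$$

It suffices to realize $\mathbb Q^\delta$ as an adaptive chain with $\pi(h)=1/2$. Let the state be $(y,\zeta)\in\{0,1\}\times\{-1,1\}$, with $h(y,\zeta)=y$. For $|\theta|\le1/4$, let $P_\theta$ draw $\zeta'$ uniformly and, independently, set $y'=1$ with probability $1/2+\theta\zeta$. The uniform law $\pi$ is invariant and $P_\theta^2=\pi$, so A1 holds.

Set $\theta_{k-1}=\delta_k\zeta_{k-1}$ for $k\le N$, and keep $\theta$ fixed afterwards. The output has law $\mathbb Q^\delta$. For $k\le N$,
$$
\mathsf d(\theta_k,\theta_{k-1})\le2|\theta_k-\theta_{k-1}|\le N^{-\kappa}\le k^{-\kappa},
$$
so A2 holds. One of $\mathbb Q^\delta$ and $\mathbb Q_{1/2}$ therefore has coverage error at least $cN^{1/2-\kappa}$. ∎

## Appendix: Some consequences of A1

The decomposition below is standard in adaptive MCMC [3, 4].

**Lemma A.1.** *Assume A1, and either A2 or A3. There are $C<\infty$ and $\rho_1<1$ such that the following hold for $1\le j\le m$. Under A3, the terms containing $\kappa$ can be replaced by zero.*

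(a) *$\sup_k\mathbb EV(X_k)\le C$, and the $G_k$ are martingale differences with $\mathbb E|G_k|^p\le C$.*

(b) *$\ell D_j=H_j+R_j+R_j'$, where $H_j=\sum_{k=j\ell+1}^{(j+1)\ell}G_k$, the variables $R_j,R_j'$ are $\mathcal G_j$-measurable, and*
$$
\mathbb E|R_j|^p\le C,\qquad\mathbb E|R_j'|\le C\ell(j\ell)^{-\kappa}.
$$

(c) *$\mathbb E|\mathbb E(D_j\mid\mathcal G_{j-2})|\le C\{\rho_1^\ell+(j\ell)^{-\kappa}\}$.*

*Proof.* Iterating the drift inequality bounds $\mathbb EV(X_k)$. Put $\bar\rho=\rho^{1/p}$. Hölder's inequality gives $\|P_\theta^i(x,\cdot)-\pi\|_W\le C\bar\rho^{\,i}W(x)$. Hence $g_\theta$ and $f_\theta=P_\theta g_\theta=g_\theta-\bar h$ have uniformly bounded $W$-norms. This proves (a).

Since $\pi(P_\theta-P_{\theta'})=0$,
$$
P_\theta^i-P_{\theta'}^i=\sum_{k=0}^{i-1}(P_\theta^k-\pi)(P_\theta-P_{\theta'})P_{\theta'}^{i-1-k}.
$$
It follows that
$$
|P_\theta^i\bar h-P_{\theta'}^i\bar h|_W\le Ci\bar\rho^{\,i}\,\mathsf d(\theta,\theta'),\qquad |f_\theta-f_{\theta'}|_W\le C\,\mathsf d(\theta,\theta'). \tag{A.1}
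$$
Under A2, $\mathbb E\{\mathsf d(\theta_k,\theta_{k-1})W(X_k)\}\le Ck^{-\kappa}$, because $1/2+1/p\le1$.

Write $k_0=j\ell$ and $k_1=(j+1)\ell$. Summing $\bar h(X_k)=g_{\theta_{k-1}}(X_k)-f_{\theta_{k-1}}(X_k)$ over the batch gives (b), with
$$
R_j=f_{\theta_{k_0}}(X_{k_0})-f_{\theta_{k_1-1}}(X_{k_1}),\qquad R_j'=\sum_{k=k_0+1}^{k_1-1}(f_{\theta_k}-f_{\theta_{k-1}})(X_k).
$$
Under A3, $R_j'=0$.

For (c), fix $k\in(k_0,k_1]$. Under A3, both $\vartheta_{j-1}$ and $\vartheta_j$ are $\mathcal G_{j-2}$-measurable. So
$$
\mathbb E(\bar h(X_k)\mid\mathcal G_{j-2})=P_{\vartheta_{j-1}}^\ell P_{\vartheta_j}^{k-k_0}\bar h(X_{k_0-\ell}),
$$
which has $L^1$ norm at most $C\bar\rho^{\,\ell}$.

Under A2, put $F_i=P_{\theta_{k-i}}^i\bar h(X_{k-i})$, so that $F_0=\bar h(X_k)$. We have
$$
F_{i+1}=\mathbb E\bigl(P_{\theta_{k-i-1}}^i\bar h(X_{k-i})\mid\mathcal F_{k-i-1}\bigr).
$$
By (A.1),
$$
\mathbb E\bigl|\mathbb E(F_i-F_{i+1}\mid\mathcal F_{k-i-1})\bigr|\le Ci\bar\rho^{\,i}(k-i)^{-\kappa}.
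$$
Sum over $0\le i<i_0=\lceil\ell/2\rceil$. In this range $k-i\ge j\ell/2$ and $\mathcal G_{j-2}\subset\mathcal F_{k-i-1}$. Since $\mathbb E|F_{i_0}|\le C\bar\rho^{\,\ell/2}$, averaging over $k$ proves (c) with $\rho_1=\bar\rho^{1/2}$. ∎
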